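\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}{\operatorname{as}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Gaussians maximize affine surface area at fixed entropy
\footnote{Keywords: affine isoperimetric inequality, log concave functions,
entropy, floating functions. 2020 Mathematics Subject Classification:
52A40, 52A41, 94A17}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that among the log concave probability densities on $\R^n$ with a
given entropy, the Gaussians, and only they, have the largest affine surface
area. No smoothness, symmetry or centering is assumed. This settles the
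isoperimetric inequality conjectured by Li, Sch\"utt and Werner: it holds,
with the conjectured constant, once $f$ is normalized by its entropy, and it
fails in every dimension if $f$ is normalized by its maximum. Our inequality
also strengthens the reverse log Sobolev inequality.
\end{abstract}

\section{Introduction}

The affine surface area of a convex body $K$ in $\R^n$ is the integral of
$\kappa^{1/(n+1)}$ over $\partial K$, where $\kappa$ is the generalized Gauss
curvature. It measures how fast the floating bodies of $K$ lose volume
\cite{Blaschke, SW}. Let $\omega_n$ be the volume of the Euclidean unit ball
$B_2^n$. The affine isoperimetric inequality \cite{Blaschke, Hug, Schneider}
states that if $|K|=\omega_nr^n$, then
\begin{equation}\label{aii}
\int_{\partial K}\kappa^{\frac1{n+1}}\le n\omega_n\, r^{\frac{n(n-1)}{n+1}},
\end{equation}
with equality if and only if $K$ is an ellipsoid.

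Li, Sch\"utt and Werner \cite{LSW} carried the floating body construction over
to log concave functions $f=e^{-\psi}$. The quantity it produces is
\begin{equation}\label{asf}
\as(f)=\int \left(\det\nabla^2\psi\right)^{\frac1{n+2}}e^{-\psi}\,dx,
\end{equation}
the {\em affine surface area} of $f$. It appears again for Ulam floating
functions \cite{LWYZ}, and weighted versions are studied in \cite{STTW}.
It was shown in \cite{LSW} that
\begin{equation}\label{conj}
\as(f)\le (2\pi)^{\frac n{n+2}}\left(\int f\,dx\right)^{\frac n{n+2}}
\end{equation}
when $\psi$ is $2$-homogeneous, and it was conjectured there that
(\ref{conj}) holds for general convex $\psi$. The homogeneous case comes from
an inequality of Caglar, Fradelizi, Gu\'edon, Lehec, Sch\"utt and Werner
\cite{CFGLSW} for a different integral. Their integrand carries the extra
factor $\exp\frac{2\psi-\langle x,\nabla\psi\rangle}{n+2}$, which disappears
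only for $2$-homogeneous $\psi$.

The two sides of (\ref{conj}) scale differently when $f$ is multiplied by a
constant, so the conjecture needs a normalization. Put
$$
m(f)=\frac{\int\psi f\,dx}{\int f\,dx}.
$$
For a probability density this is the Shannon entropy $-\int f\ln f$.
Every $2$-homogeneous $\psi$ satisfies both $\min\psi=0$ and $m(f)=n/2$.
Our main theorem shows that the second normalization is the right one.
We call $f$ {\em Gaussian} if $f(x)=Ce^{-\langle A(x-x_0),x-x_0\rangle}$ with
$C>0$, $x_0\in\R^n$ and $A$ positive definite.

\begin{theo}\label{main}
Let $f:\R^n\to[0,\infty)$ be log concave with $0<\int f\,dx<\infty$. Then
\begin{equation}\label{eq:main}
\as(f)\le(2\pi)^{\frac n{n+2}}\left(\int f\,dx\right)^{\frac n{n+2}}
\exp\left(\frac{n-2m(f)}{n+2}\right).
\end{equation}
Equality holds if and only if $f$ is Gaussian.
\end{theo}

This decides the conjecture under either normalization.

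\begin{cor}\label{cor:conj}
(i) Inequality (\ref{conj}) holds whenever $m(f)\ge n/2$. In particular it
holds if $\psi(\lambda x)\le\lambda^2\psi(x)$ for all $x$ and all
$\lambda\ge1$.
\par\noindent
(ii) In every dimension, (\ref{conj}) fails for $\psi(x)=|x|^q$ if $q>2$ is
close to $2$.
\par\noindent
(iii) Let $C_n$ be the smallest constant such that
$\as(f)^{n+2}\le C_n\|f\|_\infty^2\left(\int f\right)^n$ for all log concave
$f$. Then $C_1=\pi^2$ and, for all $n$,
$$
\tfrac1{50}\,(2\pi e)^n\le C_n\le(2\pi e)^n .
$$
\end{cor}

So under the normalization $\min\psi=0$, the best constant in (\ref{conj})
tends to $2\pi e$, and not to $2\pi$, as $n\to\infty$.

The reverse log Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and
Werner \cite{AKSW} (see also \cite{CFGLSW}) says that a log concave
probability density $f=e^{-\psi}$ satisfies
\begin{equation}\label{rls}
\int f\,\ln\det\nabla^2\psi\,dx\le n\ln(2\pi e)-2m(f).
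\end{equation}
This is a bound for the geometric mean of $\det\nabla^2\psi$. By Theorem
\ref{main}, the same bound holds for a larger mean.

\begin{cor}\label{cor:rls}
Let $f=e^{-\psi}$ be a log concave probability density and let
$0<p\le\frac1{n+2}$. Then
\begin{equation}\label{eq:rls}
\left(\int \left(\det\nabla^2\psi\right)^pf\,dx\right)^{1/p}
\le(2\pi e)^n\,e^{-2m(f)},
\end{equation}
with equality if and only if $f$ is Gaussian.
\end{cor}

Inequality (\ref{rls}) follows from (\ref{eq:rls}) by Jensen's inequality.
There is little room for a larger exponent: for $p\ge\frac1{n+1}$,
(\ref{eq:rls}) fails with any constant in place of $(2\pi e)^n$.

The proof of Theorem \ref{main} has two parts. The first is a rearrangement
inequality. By $f^\sharp$ we denote the symmetric decreasing rearrangement of
$f$.

\begin{theo}\label{rearr}
Let $f$ be log concave with $0<\int f\,dx<\infty$. Then
$\as(f)\le\as(f^\sharp)$. If equality holds and $f^\sharp$ is Gaussian, then
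$f$ is Gaussian.
\end{theo}

For convex bodies, the monotonicity of affine surface area under
symmetrization goes back to Blaschke \cite{Blaschke}. We prove Theorem
\ref{rearr} in Section \ref{sec:rearr} by applying (\ref{aii}) and Minkowski's
inequality to the level sets of $f$.

The second part, in Section \ref{sec:radial}, is the inequality for radial
functions. We show that a maximizer exists and rewrite its Euler--Lagrange
equation as an equation for the derivative of $(\det\nabla^2\psi)^{1/(n+2)}$
with respect to $\langle x,\nabla\psi\rangle-\psi$, the value of the Legendre
transform of $\psi$. In this form the equation obeys a maximum principle,
which forces the derivative to vanish. The corollaries are proved in Sections
\ref{sec:conj} and \ref{sec:rls}.

\vskip 2mm
Throughout, $\theta=\frac1{n+2}$ and $f=e^{-\psi}$, where
$\psi:\R^n\to(-\infty,\infty]$ is convex and lower semicontinuous and
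$0<\int f<\infty$. The Hessian $\nabla^2\psi$ is taken in the sense of
Alexandrov. It exists almost everywhere in the interior of $\{\psi<\infty\}$,
which is the domain of integration in (\ref{asf}). We put
$$
\Phi(f)=\as(f)^{n+2}\left(\int f\,dx\right)^{-n}e^{2m(f)} .
$$
Then $\Phi$ is unchanged if $f$ is multiplied by a positive constant or
composed with an invertible affine map. It equals $(2\pi e)^n$ for Gaussians,
and (\ref{eq:main}) says that $\Phi(f)\le(2\pi e)^n$.

\section{Reduction to radial functions.}\label{sec:rearr}

We write $h_L$ for the support function of a convex body $L$ and $N$ for the
outer unit normal. Integrals over boundaries are taken with respect to the
$(n-1)$-dimensional Hausdorff measure, and $\kappa=1$ if $n=1$. Minkowski's
inequality (see \cite{Schneider}) states that
$$
\int_{\partial K}h_L(N)\ge n|K|^{\frac{n-1}n}|L|^{\frac1n}.
$$
The left hand side is $n$ times a mixed volume. Hence it does not change if
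either body is translated, or if the same volume preserving linear map is
applied to both.

For $t>t_0=\min\psi$, the set $K_t=\{\psi\le t\}$ is a convex body, and
$h_{K_t}(N)$ is concave and nondecreasing in $t$ for each fixed $N$. Define
$r(t)$ by $|K_t|=\omega_nr(t)^n$. By the Brunn--Minkowski inequality, $r$ is
concave. So $f^\sharp$, whose level sets are the balls $r(t)B_2^n$, is log
concave. Clearly $\int f^\sharp=\int f$ and $m(f^\sharp)=m(f)$.

\begin{proof}[Proof of Theorem \ref{rearr}]
Let $G$ be the set of points at which $\psi>t_0$ and $\nabla^2\psi$ exists and
is positive definite. Only $G$ contributes to (\ref{asf}). Put
$G_t=G\cap\{\psi=t\}\subset\partial K_t$. For $x\in G_t$ we have
$\nabla\psi(x)\neq0$ and $N=\nabla\psi/|\nabla\psi|$. Let
$$
S=\min\left\{\langle\nabla^2\psi(x)v,v\rangle:\ \langle v,N\rangle=1\right\},
\qquad b(x)=\frac S{|\nabla\psi(x)|^3}.
$$
The second fundamental form of $\partial K_t$ at $x$ is the restriction of
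$\nabla^2\psi/|\nabla\psi|$ to $N^\perp$. By the Schur complement formula,
$\det\nabla^2\psi=\kappa\,b\,|\nabla\psi|^{n+2}$. The coarea formula and
H\"older's inequality give
\begin{equation}\label{slice}
\as(f)=\int_{t_0}^\infty e^{-t}\int_{G_t}(\kappa b)^\theta\,dt
\le\int_{t_0}^\infty e^{-t}\left(\int_{G_t}\kappa^{\frac1{n+1}}\right)^{1-\theta}
\left(\int_{G_t}b\right)^\theta dt .
\end{equation}

We estimate $\int_{G_t}b$. Fix $x\in G_t$. As $\tau\to0$, the convex functions
$$
v\mapsto\tau^{-2}\big(\psi(x+\tau v)-t-\tau\langle\nabla\psi(x),v\rangle\big)
$$
converge locally uniformly to the positive definite form
$\frac12\langle\nabla^2\psi(x)v,v\rangle$. So their minima on the hyperplane
$\langle v,N\rangle=1$ converge to $S/2$, that is,
$$
\min\{\psi(x+v):\ \langle v,N\rangle=\tau\}
=t+|\nabla\psi(x)|\,\tau+\tfrac12S\tau^2+o(\tau^2).
$$
Inverting this expansion, we get
\begin{equation}\label{support}
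h_{K_{t+\eps}}(N)=h_{K_t}(N)+\frac{\eps}{|\nabla\psi(x)|}
-\frac12\,b(x)\eps^2+o(\eps^2).
\end{equation}
Let
$$
\delta(t,s)=\int_{\partial K_t}h_{K_s}(N)-n\omega_nr(t)^{n-1}r(s).
$$
Then $\delta(t,t)=0$, and $\delta\ge0$ by Minkowski's inequality. We apply
Fatou's lemma on $\partial K_t$ to the nonnegative functions
$\eps^{-2}(2h_{K_t}-h_{K_{t+\eps}}-h_{K_{t-\eps}})(N)$. For every $t$ at which
$r$ is twice differentiable, this yields
\begin{equation}\label{bbound}
\int_{G_t}b\le n\omega_nr(t)^{n-1}\,|r''(t)|
-\limsup_{\eps\to0}\frac{\delta(t,t+\eps)+\delta(t,t-\eps)}{\eps^2}.
\end{equation}
Now (\ref{slice}), (\ref{aii}) and (\ref{bbound}) show that
\begin{equation}\label{profile}
\as(f)\le n\omega_n\int_{t_0}^\infty e^{-t}
\left(r^{n^2-1}\,|r''|\right)^\theta dt .
\end{equation}
For $f^\sharp$ we have $\kappa=r^{1-n}$ and $b=|r''|$. By the identity in
(\ref{slice}), the right hand side of (\ref{profile}) is $\as(f^\sharp)$.

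\vskip 2mm
Suppose that equality holds and $f^\sharp$ is Gaussian. We may assume that
$r(t)=\sqrt{2t}$. As $r''<0$, for almost every $t>0$ there is equality in
H\"older's inequality and in (\ref{aii}), $G_t$ has full measure in
$\partial K_t$, and $\delta(t,t+\eps)=o(\eps^2)$. By continuity, every $K_t$
is an ellipsoid,
$$
K_t=z(t)+r(t)A_tB_2^n,
$$
with $A_t$ positive definite and $\det A_t=1$. Since $h_{K_t}$ is concave in
$t$, both $z(t)$ and $A_t^2$ are locally Lipschitz. Let
$\lambda_1,\dots,\lambda_n$ be the singular values of $A_sA_t^{-1}$. Their
product is $1$, and therefore
$$
\frac{\delta(t,s)}{r(t)^{n-1}r(s)}
=\int_{S^{n-1}}|A_sA_t^{-1}N|-n\omega_n
\ge\omega_n\sum_{i=1}^n(\lambda_i-1)
=\omega_n\sum_{i=1}^n(\lambda_i-1-\ln\lambda_i).
$$
So for almost every $t$, $\lambda_i=1+o(s-t)$. Hence $A_t^2$ has derivative
zero almost everywhere and is constant. After a linear change of variables,
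$A_t$ is the identity and $h_{K_t}(N)=r(t)+\langle z(t),N\rangle$.

This is concave in $t$ for all $N$, and $r$ is smooth. Thus $z'$ is locally
Lipschitz. By (\ref{support}), $b=-r''-\langle z'',N\rangle$. Equality in
H\"older's inequality means that $b$ is constant on the sphere $\partial K_t$.
So $z''=0$ almost everywhere and $z'$ is constant. Finally $|z'|\le r'(t)$,
because the $K_t$ increase, and $r'(t)\to0$ as $t\to\infty$. Hence $z$ is
constant and $\psi(x)=|x-z|^2/2$.
\end{proof}

\section{The inequality for radial functions.}\label{sec:radial}

\subsection{Existence of a maximizer.}

Let $\psi(x)=\phi(|x|)$, with $\phi$ convex and nondecreasing. We use
$T=\langle x,\nabla\psi\rangle$ as the independent variable. This is a
logarithmic form of Minty's parametrization of a monotone graph \cite{Minty}.

The pairs $(r,y)$ with $r,y>0$ and $y\in\partial\phi(r)$ form a monotone
curve, on which $T=ry$ takes every value in $(0,\infty)$ exactly once. From
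now on, $r$ and $t=\phi(r)$ are regarded as functions of $T$, and their values
at $0$ and $\infty$ are limits. The functions $\ln r$ and $\ln y$ are
nondecreasing with sum $\ln T$. Hence there is a measurable
$w:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{control}
d\ln r=w\,\frac{dT}T,\qquad d\ln y=(1-w)\,\frac{dT}T,\qquad dt=y\,dr=w\,dT .
\end{equation}
Conversely, every such $w$ defines through (\ref{control}) a convex function
$\phi$, which is constant on $[0,r(0)]$ and infinite beyond $r(\infty)$. It is
unique up to a dilation and an additive constant, and these do not affect
$\Phi$. The Gaussians correspond to $w\equiv\frac12$.

Where $w>0$, put $k=(1-w)/w$. Then $\phi''(r)=ky/r$ almost everywhere, so that
$\det\nabla^2\psi=kT^nr^{-2n}$. Therefore $\as(f)=n\omega_n\cA$ and
$\int f=n\omega_n\cM$, where, with $g(w)=w^{1-\theta}(1-w)^\theta$,
\begin{equation}\label{AM}
\cA=\int_0^\infty e^{-t}r^{n^2\theta}\,T^{-2\theta}g(w)\,dT,\qquad
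\cM=\frac{e^{-t(0)}r(0)^n}n+\int_0^\infty e^{-t}r^nw\,\frac{dT}T .
\end{equation}

\begin{lem}\label{exist}
$\Phi$ attains its maximum on the class of radial log concave functions.
\end{lem}

\begin{proof}
Normalize by $r(n)=1$ and $t(n)=0$. Then $n\in\partial\phi(1)$, so
\begin{equation}\label{tangent}
\phi(\rho)\ge n(\rho-1)\ \text{ for }\rho\ge0,\qquad
\phi\le0\ \text{ on }[0,1].
\end{equation}
Let $w_j$ be a maximizing sequence. We may assume that $w_j\to w$ weak$^*$ in
$L^\infty(0,\infty)$. Then $r_j\to r$ locally uniformly on $(0,\infty)$ and
$t_j\to t$ locally uniformly on $[0,\infty)$. It follows that
$\phi_j(\rho)\to\phi(\rho)$ for $r(0)<\rho<r(\infty)$. This is also true for
$\rho<r(0)$, since for each $\eps>0$ we have
$t_j(0)\le\phi_j(\rho)\le t_j(\eps)$ for large $j$. It is true for
$\rho>r(\infty)$, since $\phi_j(\rho)\ge T(\rho/r_j(T)-1)$ for every $T\ge n$.
By (\ref{tangent}) and dominated convergence, $\int f_j\to\int f>0$ and
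$m(f_j)\to m(f)$.

It remains to see that $\limsup\cA_j\le\cA<\infty$. For $T\le n$ the integrand
of $\cA_j$ is at most $e^nT^{-2\theta}$, and $2\theta<1$. For $T\ge n$ we have
$1\le r_j\le1+t_j/n$ by (\ref{tangent}). So for $R\ge n$, H\"older's
inequality and $dt_j=w_j\,dT$ bound the integral over $(R,\infty)$ by
$$
\left(\int_R^\infty\frac{dT}{T^2}\right)^\theta
\left(\int_0^\infty e^{-t}\Big(1+\frac tn\Big)^ndt\right)^{1-\theta}.
$$
Thus both tails are small, uniformly in $j$. On a compact subinterval of
$(0,\infty)$ the factor in front of $g(w_j)$ converges uniformly. As $g$ is
continuous and concave, the integral over this interval is weak$^*$ upper
semicontinuous.
\end{proof}

\subsection{The Euler--Lagrange equation.}

For the rest of this section, $f$ is any radial maximizer, normalized by
$m(f)=0$. Let
$$
\varrho=\frac{e^{-t}r^n}{\cM},\qquad
\alpha=\frac{e^{-t}r^{n^2\theta}\,T^{-2\theta}}{\cA}.
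$$
By (\ref{AM}),
$$
d\mu=\frac{\varrho(0)}n\,\delta_0+\varrho\,w\,\frac{dT}T
\qquad\text{and}\qquad d\nu=\alpha\,g(w)\,dT
$$
are probability measures on $[0,\infty)$, and $\int t\,d\mu=m(f)=0$. The atom
of $\mu$ accounts for a possible ball on which $\psi$ is constant. For $T>0$
put
$$
a(T)=\frac{(\nu-\mu)\big((T,\infty)\big)}{\varrho(T)},\qquad
\sigma(T)=\frac1{\varrho(T)}\int_{(T,\infty)}t\,d\mu .
$$

\begin{lem}\label{EL}
After a change on a null set, $w$ is smooth and takes its values in $(0,1)$.
The density
\begin{equation}\label{u}
u=\frac{d\nu}{d\mu}=\frac{\cM}{\cA}\left(kT^nr^{-2n}\right)^\theta
\end{equation}
satisfies, on $(0,\infty)$,
\begin{equation}\label{H}
u\left(n+1-\frac1k\right)=n-2t+\big((n+2)T-n^2\big)a+2(T-n)\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde w:(0,\infty)\to[0,1]$ be measurable, with $\chi=\tilde w-w$
supported in a compact subset of $(0,\infty)$. For $0\le\eps\le1$, replace $w$
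by $w+\eps\chi$ and keep $r$ and $t$ unchanged near $T=0$. Then $t$ and
$\ln r$ change by $\eps P$ and $\eps Q$, with the bounded functions
$$
P(T)=\int_0^T\chi(\tau)\,d\tau,\qquad
Q(T)=\int_0^T\chi(\tau)\,\frac{d\tau}\tau .
$$
Up to a constant, $\ln\Phi=(n+2)\ln\cA-n\ln\cM+2m$. By concavity,
$g(w+\eps\chi)\ge g(w)+\eps(g(\tilde w)-g(w))$. We insert this in $\cA$ and
differentiate at $\eps=0$. As $f$ is a maximizer,
\begin{align*}
0\ \ge\ &(n+2)\int\alpha\,\big(g(\tilde w)-g(w)\big)\,dT
+\int\big(n^2Q-(n+2)P\big)\,d\nu\\
&+\int(2t-n)\,\varrho\,\chi\,\frac{dT}T
+\int\big((2t-n)(nQ-P)+2P\big)\,d\mu .
\end{align*}
Let $\beta$ be the right hand side of (\ref{H}). By Fubini's theorem, the last
inequality is
$$
\int_0^\infty\Big((n+2)\,\alpha\,\big(g(\tilde w)-g(w)\big)
-\frac{\varrho\beta}T\,(\tilde w-w)\Big)\,dT\le0 .
$$
Hence, for almost every $T$, $w(T)$ maximizes
$z\mapsto(n+2)T\alpha\,g(z)-\varrho\beta z$ on $[0,1]$. Now $g'$ is a
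decreasing diffeomorphism of $(0,1)$ onto $\R$. So $0<w<1$ and
\begin{equation}\label{pontr}
(n+2)\,T\alpha\,g'(w)=\varrho\beta .
\end{equation}
The functions $\alpha,\varrho,\beta$ are continuous, and they are $C^{j+1}$ if
$w$ is $C^j$. By (\ref{pontr}) and induction, $w$ is smooth. Finally
$u=T\alpha k^\theta/\varrho$ and $(n+2)g'(w)=k^\theta(n+1-1/k)$, so that
(\ref{pontr}) is (\ref{H}).
\end{proof}

From now on a prime denotes the derivative with respect to $s=\ln r$. Then
$d\mu=\varrho\,ds$ on $(0,\infty)$, and the definitions give
\begin{equation}\label{basic}
\begin{gathered}
T'=(1+k)T,\qquad t'=T,\qquad \varrho'=(n-T)\varrho,\\
a'=(T-n)a-u+1,\qquad \sigma'=(T-n)\sigma-t .
\end{gathered}
\end{equation}
We introduce
$$
v=\frac uk,\qquad \xi=\frac{u'}{kT}=\frac{u'}{(T-t)'},\qquad
X=\frac{u-v}T,\qquad Y=na+2\sigma-v,\qquad Z=(n+1)a+2\sigma .
$$

\begin{lem}\label{system}
These functions satisfy
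\begin{align}
X'&=(n+1+k)(\xi-X),\label{X}\\
Y'&=T\big(Y-(n-1)X\big),\label{Y}\\
(n+1)\,\xi&=2a+Y,\label{F}\\
Z'&=1-v-(T+n)a.\label{Z}
\end{align}
\end{lem}

\begin{proof}
By (\ref{u}), $(n+2)u'/u=k'/k+n(k-1)$. Therefore
\begin{equation}\label{v}
v'=T\big(nX-(n+1)\xi\big),\qquad
(TX)'=u'-v'=T\big((n+1+k)\xi-nX\big).
\end{equation}
Together with $T'=(1+k)T$, the second identity is (\ref{X}). The left hand
side of (\ref{H}) equals $nu+TX$. With (\ref{basic}), equation (\ref{H})
becomes
\begin{equation}\label{G}
(na+2\sigma)'=T(X-2a).
\end{equation}
Adding the formula for $a'$ gives (\ref{Z}).

Next we differentiate (\ref{H}). By (\ref{v}), the derivative of the left hand
side is $T\big((n+1)(1+k)\xi-nX\big)$. By (\ref{basic}) and (\ref{G}), that of
the right hand side is
\begin{multline*}
-2T+(1+k)T\big((n+2)a+2\sigma\big)+(T-n)(na+2\sigma)'+2Ta'\\
=T\Big((1+k)\big((n+2)a+2\sigma\big)+(T-n)X-2u\Big).
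\end{multline*}
Since $TX-2u=-(1+k)v$, we get $(n+1)\xi=(n+2)a+2\sigma-v$, which is (\ref{F}).
Finally, (\ref{Y}) follows from (\ref{G}), (\ref{v}) and (\ref{F}).
\end{proof}

For $h\in L^1(\mu)$ let
$$
\cS h(T)=\frac1{\varrho(T)}\int_{(T,\infty)}\Big(h-\int h\,d\mu\Big)\,d\mu .
$$
Then $\cS h\ge0$ if $h$ is nondecreasing. We have $\sigma=\cS t$ and, with the
convention $u(0)=0$, $a=\cS u$. Below we estimate $\cS u$ by comparing $u$
with $T$, which up to a constant is the derivative of $-\ln\varrho$. This is
the idea behind the asymmetric Brascamp--Lieb inequality of Menz and Otto
\cite{MO}.

\begin{lem}\label{ends}
(i) $0<\sigma\le\cS T\le1$, and $\cS T=1$ if $\varrho(\infty)=0$.
\par\noindent
(ii) $\sigma(T)\to-t(0)/n>0$ as $T\to0$.
\par\noindent
(iii) $\liminf_{T\to0}r^nu=0$.
\par\noindent
(iv) The functions $a$, $Y$ and $\xi$ are bounded above on $(0,\infty)$.
\par\noindent
(v) If $t(\infty)<\infty$, then $a\to0$ and $\sigma\to0$ as $T\to\infty$.
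\end{lem}

\begin{proof}
(i) From $\varrho'=(n-T)\varrho$ we get
$\int_{(T,\infty)}(\tau-n)\,d\mu(\tau)=\varrho(T)-\varrho(\infty)$. Taking the
atom into account, $\int(\tau-n)\,d\mu(\tau)=-\varrho(\infty)$. Hence
$\varrho\,\cS T=\varrho-\varrho(\infty)\mu([0,T])$. The other inequalities
hold because $t$ and $T-t$ are strictly increasing.

(ii) We have $\mu([0,T])=\cM^{-1}\int_0^{r}e^{-\phi(\rho)}\rho^{n-1}d\rho$,
and $t-T\le\phi\le t$ on $[0,r]$. Thus
\begin{equation}\label{ball}
\frac{\varrho(T)}n\le\mu([0,T])\le e^T\,\frac{\varrho(T)}n .
\end{equation}
The claim follows, because $\varrho\sigma=-\int_{[0,T]}t\,d\mu$ and
$t(0)<\int t\,d\mu=0$.

(iii) If $r(0)=0$, then $s$ ranges down to $-\infty$, and the claim follows
from $\int\varrho u\,ds=1$. Let $r(0)>0$. Then
$a=(\mu-\nu)([0,T])/\varrho\to1/n$ as $T\to0$. By (ii), the right hand side of
(\ref{H}) tends to $0$. If $u$ stayed away from $0$, then $k\to\infty$ by
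(\ref{u}), and the left hand side would not tend to $0$.

(iv) By (\ref{ball}), $a\le e^T/n$. So $Z$ is bounded above on $(0,1]$.
Wherever $Z>n+3$ we have $a>1$, and then $Z'<0$ by (\ref{Z}). Hence $Z$, and
with it $a$, is bounded above on $(0,\infty)$. Now use $Y\le na+2$ and
(\ref{F}).

(v) In this case $\varrho$ is bounded away from $0$ on $[1,\infty)$.
\end{proof}

\subsection{The maximizers are Gaussian.}

Equations (\ref{X}) and (\ref{Y}) say that $X$ is an average of the earlier
values of $\xi$, and that $Y$ is $n-1$ times an average of the later values of
$X$, up to boundary terms. Also $a$ is an average of $\xi$, but with total
weight less than one. Together with (\ref{F}), this gives a maximum principle.

\begin{prop}\label{maxprin}
We have $\xi\le0$ and $k\le1$ on $(0,\infty)$.
\end{prop}

\begin{proof}
Let $\lambda=\max\{0,\sup\xi\}$, which is finite by Lemma \ref{ends} (iv). We
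claim that
\begin{equation}\label{three}
X\le\lambda,\qquad Y\le(n-1)\lambda,\qquad a\le\lambda(1-\sigma).
\end{equation}

Since $(r^nT)'=(n+1+k)r^nT$, equation (\ref{X}) can be written as
\begin{equation}\label{X2}
(r^nTX)'=\xi\,(r^nT)'.
\end{equation}
So $r^nT(X-\lambda)$ is nonincreasing. It is at most $r^nu$, and hence it is
nonpositive by Lemma \ref{ends} (iii). This is the first inequality.

By (\ref{Y}), the function $D=Y-(n-1)\lambda$ now satisfies $dD/dt\ge D$.
Suppose that $D$ is positive somewhere. From there on it increases, at least
exponentially in $t$. If $t(\infty)=\infty$, this contradicts Lemma
\ref{ends} (iv). If $t(\infty)<\infty$, it contradicts Lemma \ref{ends} (v),
because $D\le na+2\sigma$. This is the second inequality.

The function $u-\lambda(T-t)$ is nonincreasing on $(0,\infty)$. If $\mu$ has
an atom, then $r(0)>0$, and by Lemma \ref{ends} (iii) the function is
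nonincreasing on $[0,\infty)$. In both cases
$a=\cS u\le\lambda(\cS T-\cS t)\le\lambda(1-\sigma)$. This proves
(\ref{three}).

\vskip 2mm
Suppose that $\lambda>0$, and choose $T_j$ with $\xi(T_j)\to\lambda$. By
(\ref{F}) and (\ref{three}),
$$
a(T_j)\to\lambda,\qquad\sigma(T_j)\to0,\qquad Z(T_j)\to(n+1)\lambda .
$$
By Lemma \ref{ends} (i) and (ii), $T_j\to\infty$. By Lemma \ref{ends} (v),
$t(\infty)=\infty$. For $T\ge1$ we have $u\le\lambda T+C$, with a constant
$C$. So by (\ref{basic}), with another constant $C$,
$$
\frac d{dt}(\lambda-a)=-a+\frac{na+u-1}T\le(\lambda-a)+\frac CT .
$$
As $\lambda-a\ge0$, Gronwall's lemma shows that $a=\lambda+o(1)$, uniformly on
the interval $t(T_j)\le t\le t(T_j)+1$, as $j\to\infty$. On this interval
(\ref{Z}) gives
$$
\frac{dZ}{dt}\le\frac1T-a=-\lambda+o(1).
$$
At its right endpoint we therefore have $Z\le n\lambda+o(1)$. But also
$Z\ge(n+1)a=(n+1)\lambda+o(1)$ there, a contradiction.

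Thus $\lambda=0$. By (\ref{three}), $X\le0$, and this means that $k\le1$.
\end{proof}

\begin{prop}\label{gauss}
The maximizer $f$ is Gaussian.
\end{prop}

\begin{proof}
By Proposition \ref{maxprin}, $u$ is positive and nonincreasing on
$(0,\infty)$. So $r(0)=0$ by Lemma \ref{ends} (iii), and $\mu$ has no atom.
Also $w\ge\frac12$, so that $T/2-C\le t\le T+C$. Since $r$ grows at most
linearly in $t$, $\varrho=O(T^ne^{-T/2})$ as $T\to\infty$. Put
$$
J=\varrho\,T\,\big(Y-(n-1)X\big),\qquad h=nt+T .
$$
Then $h'=(n+1+k)T$, and (\ref{basic}), (\ref{X}), (\ref{Y}) and (\ref{F}) give
\begin{equation}\label{J}
J'=\varrho\,h'\,\big(Y-(n-1)\xi\big)=2\varrho\,h'\,(\xi-a).
\end{equation}

We check that $J$ vanishes at both ends. As $T\to0$, the functions $\varrho$,
$\varrho a$ and $\varrho\sigma$ tend to $0$. So does $\varrho u$, because
$\varrho u\le n\,\nu([0,T])$ by (\ref{ball}) and the monotonicity of $u$. By
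(\ref{H}), so does $\varrho v$. Hence $J\to0$. As $T\to\infty$, $u$ and
$\sigma$ are bounded. So is $a$, because
$$
0\ge a\ge-\frac{\mu((T,\infty))}{\varrho}\ge-\frac1{T-n}.
$$
By (\ref{H}), $v=O(T)$, and again $J\to0$.

The integral $\int\varrho\,a\,h'\,ds$ is finite, since $\varrho a$ is bounded
and decays exponentially in $T$, and $dh\le(n+1)\,dT$. By (\ref{J}), it equals
$$
\int\varrho\,\xi\,h'\,ds=\int\varrho\,\frac{n+1+k}k\,u'\,ds .
$$
We compute it in a second way. Let $F(T)=\mu([0,T])$. For a monotone
$\eta\in L^1(\mu)$, Hoeffding's covariance identity \cite{Hoeffding} gives
$$
\varrho\,\cS\eta\,(T)=\int_0^\infty
F\big(\min\{T,\tau\}\big)\Big(1-F\big(\max\{T,\tau\}\big)\Big)\,d\eta(\tau).
$$
The kernel is symmetric and nonnegative, and both $u$ and $h$ are monotone. By
Tonelli's theorem and Lemma \ref{ends} (i),
$$
\int\varrho\,a\,h'\,ds=\int\varrho\,(\cS u)\,h'\,ds
=\int\varrho\,(\cS h)\,u'\,ds=\int\varrho\,(n\sigma+1)\,u'\,ds .
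$$
Subtracting the two expressions, we obtain
$$
\int\varrho\left(\frac{n+1}k-n\sigma\right)u'\,ds=0 .
$$
As $k\le1$ and $\sigma\le1$, the bracket is at least $1$. Since $u'\le0$, it
follows that $u'\equiv0$, that is, $\xi\equiv0$. By (\ref{X2}),
$r^nTX=r^n(u-v)$ is constant, and we have seen that it tends to $0$ as
$T\to0$. Hence $k\equiv1$ and $w\equiv\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rearr}, Lemma \ref{exist} and Proposition \ref{gauss},
$$
\Phi(f)\le\Phi(f^\sharp)\le(2\pi e)^n .
$$
If $\Phi(f)=(2\pi e)^n$, then $f^\sharp$ is a radial maximizer, and so it is
Gaussian. By the equality case of Theorem \ref{rearr}, $f$ is Gaussian.
\end{proof}

\section{Application to the conjecture of Li, Sch\"utt and Werner.}
\label{sec:conj}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
(i) The first statement is immediate from (\ref{eq:main}). If
$\psi(\lambda x)\le\lambda^2\psi(x)$ for $\lambda\ge1$, then
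$\int e^{-\lambda^2\psi}\le\lambda^{-n}\int f$. Differentiating at
$\lambda=1$, we get $2m(f)\ge n$.

\vskip 2mm\noindent
(ii) Let $f_q(x)=e^{-|x|^q}$ with $q>1$. Then
$\det\nabla^2\psi=q^n(q-1)|x|^{n(q-2)}$, and integration in polar coordinates
gives
$$
R(q):=\frac{\as(f_q)^{n+2}}{\left(\int f_q\right)^n}
=n^{n+2}\omega_n^2\;\frac{q-1}{q^2}\;
\frac{\Gamma\big(n\theta(1+\frac nq)\big)^{n+2}}{\Gamma\big(1+\frac nq\big)^n}.
$$
Inequality (\ref{conj}) for $f_q$ says that $R(q)\le(2\pi)^n=R(2)$. But with
$\Psi=\Gamma'/\Gamma$,
$$
\frac d{dq}\ln R\,\Big|_{q=2}
=\frac{n^2}4\left(\Psi\Big(1+\frac n2\Big)-\Psi\Big(\frac n2\Big)\right)
=\frac n2>0 .
$$

\noindent
(iii) The upper bound follows from (\ref{eq:main}), because
$e^{-m(f)}\le\|f\|_\infty$. For $n\ge2$ we have
$$
C_n\ge R(n)=n^n(n-1)\,\omega_n^2\,\Gamma(2-4\theta)^{n+2}.
$$
As $\ln\Gamma$ is convex, $\Gamma(2-4\theta)^{n+2}\ge e^{-4\Psi(2)}>e^{-1.7}$.
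By Stirling's formula, $\omega_n^2\ge(2\pi e/n)^n(\pi n)^{-1}e^{-1/(3n)}$.
Therefore
$$
\frac{C_n}{(2\pi e)^n}\ge\frac{e^{-1.7-1/6}}{2\pi}>\frac1{50}.
$$

Now let $n=1$ and $\min\psi=0$, and let $r(t)$ be as in Section
\ref{sec:rearr}. As $r$ is nonnegative, nondecreasing and concave,
$r(t)\ge\int_0^\infty\min\{t,\tau\}\,|r''(\tau)|\,d\tau$. Hence
$$
\int f=2\int_0^\infty e^{-t}r\,dt\ge2\int_0^\infty(1-e^{-t})\,|r''|\,dt .
$$
By (\ref{profile}) and H\"older's inequality,
$$
\as(f)^3\le8\int_0^\infty(1-e^{-t})\,|r''|\,dt\,
\left(\int_0^\infty\frac{e^{-3t/2}}{\sqrt{1-e^{-t}}}\,dt\right)^2
\le\pi^2\int f,
$$
since the squared integral is $(\pi/2)^2$. Equality holds throughout for the
even function with
$r(t)=\int_0^\infty\min\{t,\tau\}(e^\tau-1)^{-3/2}d\tau$.
\end{proof}

\noindent
{\bf Remark.} Since $m(f_q)=n/q$, part (ii) shows that the threshold $n/2$ in
part (i) cannot be lowered, even if $\min\psi=0$. We have not determined the
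exact value of $C_n$ for $n\ge2$.

\section{Application to reverse log Sobolev inequalities.}\label{sec:rls}

\begin{proof}[Proof of Corollary \ref{cor:rls}]
For $p=\frac1{n+2}$ this is Theorem \ref{main}. The left hand side of
(\ref{eq:rls}) is nondecreasing in $p$, and it does not depend on $p$ if $f$
is Gaussian.
\end{proof}

The next proposition describes the exponents for which an inequality of this
type is possible at all.

\begin{prop}
Let $p>0$. Inequality (\ref{eq:rls}) holds for all log concave probability
densities, with some constant $C(n,p)$ in place of $(2\pi e)^n$, if and only
if $p<\frac1{n+1}$.
\end{prop}

\begin{proof}
Let $f$ be proportional to $(1-|x|^2)_+^\eps$. Then
$\det\nabla^2\psi\ge(2\eps)^n(1-|x|^2)^{-n-1}$ on the open unit ball. As
$\eps\to0$, the entropy stays bounded, while
$\int(\det\nabla^2\psi)^{1/(n+1)}f$ is at least of order $\eps^{-1/(n+1)}$.
This rules out $p=\frac1{n+1}$, and hence all larger $p$.

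Let $p<\frac1{n+1}$, so that $\gamma=\frac1p-1>n$. By affine invariance we may
assume that $f$ has mean zero and identity covariance. Then
$m(f)\le\frac n2\ln(2\pi e)$, and $f(x)\le Ce^{-c|x|}$ with constants that
depend only on $n$ (see \cite{KS}). As $f$ is unimodal on lines,
$\int|\nabla\psi|f$ is bounded in terms of $n$ as well. By H\"older's
inequality,
$$
\int(\det\nabla^2\psi)^pf\le
\left(\int\frac{\det\nabla^2\psi}{(1+|\nabla\psi|)^\gamma}\right)^p
\left(\int(1+|\nabla\psi|)\,f^{\frac1{1-p}}\right)^{1-p}.
$$
The second factor is bounded by what was just said. The change of variables
$y=\nabla\psi(x)$ (see \cite{McCann}) shows that the first integral on the
right is at most $\int_{\R^n}(1+|y|)^{-\gamma}dy<\infty$.
\end{proof}

\noindent
{\bf Remark.} The largest $p$ for which Gaussians are extremal in
(\ref{eq:rls}) thus lies between $\frac1{n+2}$ and $\frac1{n+1}$. We do not
know its exact value.

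\end{document}
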